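\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}

\newcommand{\mgn}{\mathcal{M}_{g,n}}
\newcommand{\mg}{\mathcal{M}_{g}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title{Age and order of the twisted sectors of moduli of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N$ and $n$ we find the optimal linear lower bound for the age of a twisted sector of $\mgn$ of order $N$. For $N=2$ this is Pagani's bound. We then show that a twisted sector of order at least $7$ has age at least $g(5g-4)/(4g+2)$, with equality only for one automorphism of Wiman's curve, and we list those of age less than $5(g-1)/4$. Finally, we determine all limits of the ratio between age and genus.
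\end{abstract}

\maketitle

\section{Introduction}

Let $\mgn$ be the moduli stack of smooth complex curves of genus $g$ with $n$ marked points, where $2g-2+n>0$. A \emph{twisted sector} $Y$ of $\mgn$ is a connected component of the moduli space of pointed curves equipped with a nontrivial automorphism $\phi$. We call the order $N$ of $\phi$ the \emph{order} of $Y$. If $\phi$ acts on the tangent space of $\mgn$ with eigenvalues $e^{2\pi i\alpha_k}$, $0\le\alpha_k<1$, the \emph{age} of $Y$ is $a(Y)=\sum\alpha_k$. Ages control the singularities of the coarse moduli space \cite{HM}. They also give the grading of the orbifold cohomology of Chen and Ruan \cite{CR}:
\[
H^k_{orb}(\mgn,\Q)=H^k(\mgn,\Q)\oplus\bigoplus_Y H^{k-2a(Y)}(Y,\Q).
\]

Pagani proved in \cite[Theorem 1]{Pa}, with the help of a computer, that
\begin{equation}\label{pagani}
2a(Y)\ge g-2+n,
\end{equation}
with equality only for the hyperelliptic involution. He deduced that Harer stability extends to orbifold cohomology. In \cite[Remark 2]{Pa} he asked which twisted sectors come next. He stated without proof that the other double covers come first, followed by a cyclic trigonal sector, and he left the rest open. Recently Farkas \cite[proof of Proposition 3.1]{Fa} obtained, for $n=0$, a bound that depends on the order:
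\begin{equation}\label{farkas}
a(Y)\ge \frac{9(g-1)^2}{2(N+4g-4)}-\frac{3(g-1)}{2N}.
\end{equation}
Its right hand side is less than $(\frac98-\frac3{2N})(g-1)$.

In this note we find the optimal bounds. Theorem \ref{order} gives, for every $N$ and $n$, a lower bound for the age that is linear in $g$ and is attained for infinitely many $g$. For $N=2,3,4,\ldots$ the slopes are
\[
\tfrac12,\ \tfrac89,\ 1,\ \tfrac65,\ \tfrac76,\ \tfrac97,\ \tfrac54,\ \tfrac{35}{27},\ \tfrac{13}{10},\ \tfrac{74}{55},\ \tfrac43,\ \tfrac{35}{26},\ \ldots,
\]
and they tend to $\frac43$. Smaller ratios occur when $N$ is comparable to $g$. Our main result, Theorem \ref{uniform}, treats all large orders at once:
\[
a(Y)\ge\frac{g(5g-4)}{4g+2}\qquad\text{if } N\ge7.
\]
For each $g\ge 2$ equality holds for exactly one twisted sector, supported at Wiman's curve $w^2=z^{2g+1}+1$. Up to marking a point, there are only four other twisted sectors, in all genera together, with $N\ge7$ and $a(Y)<\frac54(g-1)$. For $N\le6$ the age is an explicit linear function of the ramification data, so this answers Pagani's question up to age $\frac54(g-1)$.

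As a consequence we obtain, for every $g$ and every $N_0$, the minimum age of a twisted sector of $\mg$ of order at least $N_0$ (Corollary \ref{minima}). For $g\ge7$ we also find that no twisted sectors other than double covers contribute to orbifold cohomology in degrees below $\frac29(8g-11+5n)$ (Corollary \ref{cohomology}). Theorem \ref{limits} then describes the whole range of ages as $g\to\infty$. For $n=0$, the limits of $a(Y)/g$ form the set
\[
\left[\tfrac12,\tfrac34\right]\cup\left[\tfrac89,\tfrac53\right]\cup\left\{\tfrac53+\tfrac1{6k}\ :\ k=2,3,\ldots\right\}.
\]

The proofs use neither \eqref{pagani} nor a computer. We express the age through Dedekind sums, whose role in fixed point formulas is classical \cite{HZ}. Lu and Tan \cite{LT} used these sums to study the related Chern numbers of singular fibres. The method of locating large Dedekind sums by the three-term relation comes from \cite{CFKS}, \cite{Gi1} and \cite{Gi2}.

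\section{The twisted sectors of $\mgn$ and Dedekind sums}

Fix $N\ge2$. For an integer $0<x<N$ we always write
\[
d=\gcd(x,N),\qquad \frac xN=\frac pm\ \text{ in lowest terms},\qquad up\equiv1\pmod m,\quad 0<u<m,
\]
and we put $\theta(x/N)=u/m$. A \emph{$(g,n)$-admissible datum} is a collection of integers $(g',N;x_1,\ldots,x_r)$, with $g'\ge0$, $r\ge n$ and $0<x_i<N$, such that
\begin{gather}
2g-2=N(2g'-2)+\sum_{i=1}^r(N-d_i),\label{rh}\\
x_1+\cdots+x_r\equiv0\pmod N,\qquad d_1=\cdots=d_n=1,\label{sum}\\
g'=0\implies\gcd(N,x_1,\ldots,x_r)=1.\label{gen}
\end{gather}
We call $x_1,\ldots,x_n$ the \emph{marked} entries. The ordering of the other entries is ignored. Twisted sectors correspond bijectively to admissible data, by \cite[Proposition 2.13]{P} and \cite[Corollary 2.16, Theorem 2.19]{PT}; see also \cite[Section 2]{Pa}.

\begin{construction}
Given $(C,P_1,\ldots,P_n,\phi)$, let $g'$ be the genus of $C/\langle\phi\rangle$. Number the $r$ branch points so that the images of $P_1,\ldots,P_n$ come first. The $i$-th branch point has $d_i$ preimages, and $\phi^{d_i}$ acts on the tangent line at each of them by a primitive root of unity $e^{2\pi\sqrt{-1}\,u_i/m_i}$, where $m_i=N/d_i$. This determines $x_i$. Replacing $\phi$ with $\phi^{-1}$ replaces each $x_i$ with $N-x_i$ and gives the \emph{twin} sector.
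\end{construction}

From \eqref{rh} we have $n\le 2+2g/(N-1)$. We shall also use Wiman's bound, $N\le4g+2$ for $g\ge2$; see \cite{Ha}.

For a fraction in lowest terms, the normalized Dedekind sum is
\[
S(p/m)=12\,s(p,m)=\frac3m\sum_{k=1}^{m-1}\cot\frac{\pi k}m\cot\frac{\pi pk}m .
\]
The function $S$ is odd and has period $1$. It satisfies $S(p/m)=S(u/m)$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|S(p/m)|\le S(1/m)=\frac{(m-1)(m-2)}m .
\end{equation}
We need the three-term relation of Rademacher and Dieter \cite[Lemma 1]{Gi1}. If $p/m>c/q$ are in lowest terms with $m,q>0$, and if $t=pq-mc$ and $qk-cj=1$, then
\begin{equation}\label{three}
S\Big(\frac pm\Big)=S\Big(\frac cq\Big)+S\Big(\frac{pj-mk}t\Big)+\frac{m^2+q^2+t^2}{mqt}-3 .
\end{equation}
For $0<p<m$ we define
\[
h(p/m):=S(p/m)+12\,\theta(p/m).
\]
The following is a convenient form of the age formula of \cite{P}, \cite{PT} and \cite{Pa}.

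\begin{proposition}\label{formula}
The twisted sector $Y$ with datum $(g',N;x_1,\ldots,x_r)$ satisfies
\[
12\,a(Y)=18(g-g')-\sum_{i\le n}S(x_i/N)-\sum_{i>n}h(x_i/N).
\]
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi\sqrt{-1}/N}$. For $0\le j<N$, Fourier inversion gives
\begin{equation}\label{fourier}
\frac jN=\frac{N-1}{2N}+\frac1N\sum_{k=1}^{N-1}\zeta^{jk}\frac{\zeta^k}{1-\zeta^k}.
\end{equation}
Summing over the eigenvalues of $\phi$ on $V=H^1(C,T_C(-\sum P_i))$, we get
\[
a(Y)=\frac{N-1}{2N}(3g-3+n)+\frac1N\sum_{k=1}^{N-1}\operatorname{tr}(\phi^k|V)\frac{\zeta^k}{1-\zeta^k}.
\]
By the holomorphic Lefschetz formula, the trace is a sum over the fixed points of $\phi^k$. A fixed point where the derivative is $\mu$ contributes $\mu/(1-\mu)$ if it is marked, and $\mu^2/(1-\mu)=\mu/(1-\mu)-\mu$ otherwise.

Consider the $d$ points over one branch point, and let $\xi=\zeta^d$. Their terms $\mu/(1-\mu)$ contribute to the age
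\[
\frac1m\sum_{k=1}^{m-1}\frac{\xi^{uk}}{1-\xi^{uk}}\cdot\frac{\xi^k}{1-\xi^k}=\frac{m-1}{4m}-\frac{S(u/m)}{12}.
\]
If the points are unmarked, their terms $-\mu$ contribute $\frac{m-1}{2m}-\frac um$, by \eqref{fourier} with $m$ in place of $N$. The formula follows, because \eqref{rh} gives
\[
\frac{N-1}{2N}(3g-3)+\sum_{i=1}^r\frac{3(m_i-1)}{4m_i}=\frac32(g-g').\qedhere
\]
\end{proof}

To estimate $h$, we expand $m/p$ as a Hirzebruch--Jung continued fraction $[b_1,\ldots,b_l]$. This means that there are integers
\[
m=e_0>p=e_1>\cdots>e_l=1>e_{l+1}=0,\qquad e_{i-1}+e_{i+1}=b_ie_i,\quad b_i\ge2.
\]
We call $l$ the \emph{length} of $p/m$. It equals $1$ exactly when $p=1$. The expansion of $m/u$ is $[b_l,\ldots,b_1]$. Iterating the reciprocity law gives the well-known formula (compare \cite{KM})
\begin{equation}\label{hj}
S(p/m)=\frac{p+u}m+\sum_{i=1}^l(b_i-3).
\end{equation}
From it we obtain the values of $m\,h(p/m)$ for $m\le12$, listed by increasing $p$:
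\begin{equation}\label{table}
\begin{array}{r|l||r|l}
m& m\,h(p/m)& m& m\,h(p/m)\\ \hline
2&12&8&54,42,54,42\\
3&14,22&9&68,76,68,40,32,40\\
4&18,30&10&84,84,36,36\\
5&24,36,24,36&11&102,102,66,54,78,54,78,66,30,30\\
6&32,40&12&122,58,86,22\\
7&42,54,54,30,30,42&&
\end{array}
\end{equation}
For general $m$ we use the functions $\Phi_l(m):=13-l+\frac{(m-1)(m-14)}{lm}$. The first four are
\[
\Phi_1=m-3+\frac{14}m,\quad \Phi_2=\frac m2+\frac72+\frac7m,\quad \Phi_3=\frac m3+5+\frac{14}{3m},\quad \Phi_4=\frac m4+\frac{21}4+\frac7{2m}.
\]

\begin{lemma}\label{local}
Let $p/m$ have length $l$.
\begin{enumerate}
\item[(a)] We have $p,u\le m-(m-1)/l$. Moreover $h(p/m)\le\Phi_l(m)$, with equality if $l=1$.
\item[(b)] We have $\Phi_3\ge\Phi_4\ge\cdots$ for all $m$, $\Phi_2\ge\Phi_3$ for $m\ge7$, and $\Phi_1>\Phi_2$ for $m\ge12$.
\item[(c)] We have $h(p/m)\le m+14/m$.
\item[(d)] If $l=2$, then $h(p/m)\le \frac m2+3+\frac{17}{2m}$. If $m$ is even and $p\ne1$, then $h(p/m)\le\Phi_3(m)$.
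\end{enumerate}
\end{lemma}

\begin{proof}
The differences $D_i=e_{i-1}-e_i$ satisfy $D_i-D_{i+1}=(b_i-2)e_i\ge0$ and $D_{l+1}=1$. Hence $m-1=D_1+\cdots+D_l\le l(m-p)$, and by symmetry $m-1\le l(m-u)$. Since $ie_i\ge i(l+1-i)\ge l$, we also have
\[
m=\sum_{i=1}^{l+1}D_i=l+1+\sum_{i=1}^l ie_i(b_i-2)\ge l+1+l\sum_{i=1}^l(b_i-2).
\]
Substituting these bounds in $h=(p+13u)/m+\sum(b_i-2)-l$ proves (a).

Write $\Phi_l=13-l-K/l$, where $K=15-m-14/m$. Then $K\le\frac{15}2$ for every integer $m\ge2$, $K\le6$ for $m\ge7$, and $K<2$ for $m\ge12$. Part (b) follows from $\Phi_l-\Phi_{l+1}=1-K/(l^2+l)$. Part (c) follows from (a) and from $K(l-1)\le\frac{15}2(l-1)\le l(l+2)$.

If $l=2$, then $b_1b_2=m+1$ and $h=(b_1+b_2)(1+\frac1m)-6+\frac{12b_1}m$. The bounds $b_1\le\frac{m+1}2$ and $b_1+b_2\le2+\frac{m+1}2$ give the first claim of (d). If $m$ is even, then $b_1,b_2\ge3$, and in the same way $h\le\frac m3+\frac53+\frac{22}{3m}\le\Phi_3(m)$. For $l\ge3$, the second claim follows from (a) and (b).
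\end{proof}

\section{The twisted sectors of minimum age in each order}

We first define the constants in our bounds. For $N=11$ and for $N\ge13$, let
\[
\lambda_N=\frac43+\frac{N-7}{3N(N-1)},\qquad \nu_N=\frac1N,\qquad \gamma_N=\frac{N^2-12N+23}{6(N-1)}.
\]
For the other orders, let
\[
\begin{array}{c|cccccccccc}
N&2&3&4&5&6&7&8&9&10&12\\ \hline
\lambda_N&\frac12&\frac89&1&\frac65&\frac76&\frac97&\frac54&\frac{35}{27}&\frac{13}{10}&\frac43\\
\nu_N&\frac12&\frac59&\frac58&\frac25&\frac59&\frac27&\frac7{16}&\frac8{27}&\frac3{10}&\frac{11}{72}\\
\gamma_N&\frac12&\frac13&\frac12&0&\frac12&0&\frac12&\frac13&\frac12&\frac12
\end{array}
\]
We set $\delta_N(n)=0$, except for the following six orders. For these, $U$ is a common denominator and $M$ is the period in $n>0$.
\[
\begin{array}{c|cc|c|l}
N&M&U&U\delta_N(0)&U\delta_N(n)\text{ for } n>0,\ n\equiv0,1,\ldots,M-1 \pmod M\\ \hline
4&2&8&2&0,1\\
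6&3&18&3&0,2,1\\
8&4&16&8&0,7,2,5\\
9&3&27&8&0,3,5\\
10&5&10&4&0,2,2,4,2\\
12&6&72&18&0,13,8,9,4,5
\end{array}
\]

\begin{theorem}\label{order}
Every twisted sector $Y$ of $\mgn$ of order $N$ satisfies
\[
a(Y)\ge\lambda_N(g-1)+\nu_N\,n-\gamma_N+\delta_N(n).
\]
For every $N\ge2$ and $n\ge0$, equality is attained for infinitely many $g$.
\end{theorem}

The next result is uniform in $N$. For $g\ge2$, let $W_g$ be the twisted sector of $\mg$ with datum $(0,4g+2;1,2g,2g+1)$. For $g$ divisible by $3$, let $T_g$ be the one with datum $(0,3g+3;1,g,2g+2)$. The underlying curves are $w^2=z^{2g+1}+1$ and $w^3=z^{g+1}+1$. In both cases $\phi$ has a single fixed point, at infinity, where its derivative is $e^{2\pi i/N}$.

\begin{theorem}\label{uniform}
Every twisted sector $Y$ of $\mgn$ of order $N\ge7$ satisfies
\[
a(Y)\ge\frac{g(5g-4)}{4g+2},
\]
with equality if and only if $n=0$ and $Y=W_g$. More precisely, $a(Y)\ge\frac54(g-1)$ unless $Y$ is one of $W_g$, $T_6$, $T_9$, $T_{12}$, $T_{15}$, possibly with its fixed point marked. Without the marking, these have age
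\[
\frac{g(5g-4)}{4g+2},\quad\frac{130}{21},\quad\frac{99}{10},\quad\frac{41}3,\quad\frac{419}{24},
\]
which in each case is less than $\frac54(g-1)$. The marking adds $1/N$ to the age.
\end{theorem}

Note that $a(W_g)>\frac76(g-1)$ for all $g\ge2$. Together with $n\le2+2g/(N-1)$, the two theorems therefore imply that \eqref{pagani} is strict for $N\ge3$. The sectors of order $2$ are the spaces $Y_{g'}$ of double covers of curves of genus $g'$, for $0\le g'\le(2g+2-n)/4$. By Proposition \ref{formula} they have age $\frac12(g-2+n+g')$. This recovers Pagani's theorem. The next corollary extends it, for $n=0$, to every lower bound on the order. We write $[k]_q\in\{0,\ldots,q-1\}$ for the residue of $k$ modulo $q$.

\begin{corollary}\label{minima}
For every $g\ge2$, the minimum age of a twisted sector of $\mg$ of order at least $N_0$ is as follows.
\[
\begin{array}{c|ccccc}
N_0&2&3&4&5,\ 6&7,\ldots,4g+2\\ \hline
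\text{\rm age}&\frac{g-2}2&\frac{8g-11+2[1-g]_3}9&g-1-\frac{[g]_2}4&\frac{7g-9+[g-1]_3}6&\frac{g(5g-4)}{4g+2}
\end{array}
\]
\end{corollary}

\begin{corollary}\label{cohomology}
Let $g\ge7$. A twisted sector of $\mgn$ has age less than $\frac19(8g-11+5n)$ if and only if it has order $2$. Hence, for all rational $k<\frac29(8g-11+5n)$,
\[
H^k_{orb}(\mgn,\Q)=H^k(\mgn,\Q)\oplus\bigoplus_{g'}H^{k-(g-2+n+g')}(Y_{g'},\Q).
\]
For each $n$, this range is optimal for infinitely many $g$.
\end{corollary}

We prove the two theorems first, and then the corollaries.

\begin{proof}[Proof of Theorem \ref{order}]
Let $w(m)=\max_p\frac{m\,h(p/m)}{6(m-1)}$. By \eqref{table}, its values for $m=2,\ldots,11$ are
\[
2,\ \tfrac{11}6,\ \tfrac53,\ \tfrac32,\ \tfrac43,\ \tfrac32,\ \tfrac97,\ \tfrac{19}{12},\ \tfrac{14}9,\ \tfrac{17}{10}.
\]
For $m=11$ the maximum is attained at $p=1$. The same is true for $m\ge12$, by Lemma \ref{local}(a),(b). So $w(m)=\frac{m-2}6+\frac2{m-1}$ for $m\ge11$. This is increasing, and $w(13)=2$.

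Let $w_N$ be the maximum of $w(m)$ over the divisors $m>1$ of $N$. It is attained at $m=2$ if $N=4,6,8,10,12$, at $m=3$ if $N=9$, and at $m=N$ otherwise. The constants defined above are
\[
\lambda_N=\frac32-\frac{w_N}N,\qquad \nu_N=\frac{w_N}2\Big(1-\frac1N\Big)-\frac{S(1/N)}{12},\qquad\gamma_N=w_N-\frac32 .
\]
Put
\[
\eta(x)=\frac{w_N}2\Big(1-\frac1m\Big)-\frac{h(x/N)}{12},\qquad \eta'(x)=\frac{S(1/N)-S(x/N)}{12}.
\]
Proposition \ref{formula} and \eqref{rh} give the identity
\begin{equation}\label{excess}
a(Y)=\lambda_N(g-1)+\nu_Nn-\gamma_N+\Big[\gamma_Ng'+\sum_{i\le n}\eta'(x_i)+\sum_{i>n}\eta(x_i)\Big].
\end{equation}
We call the expression in brackets the \emph{excess}. All its terms are nonnegative, by \eqref{cs} and the definition of $w_N$. There is an $x_0$ with $\eta(x_0)=0$, and adding $N$ unmarked copies of $x_0$ raises the genus without changing the excess. So it remains to show that the minimum excess, for given $N$ and $n$, is $\delta_N(n)$.

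If $N\ne4,6,8,9,10,12$, we can take $x_0$ prime to $N$. A datum with $g'=0$, with all marked entries equal to $1$, and with a suitable number of copies of $x_0$ then has excess $0$.

For the other six orders, \eqref{table} gives the following values.
\[
\begin{array}{c|l|c|c|l}
N&U\eta(1),\ldots,U\eta(N-1)&\min U\eta'&U\gamma_N&\text{cheapest lists}\\ \hline
4&3,0,1&2&4&(3)\\
6&7,5,0,1,5&10&9&(4,4),(4)\\
8&5,6,7,0,5,2,7&6&8&(3),(6),(1)\\
9&5,3,6,5,12,0,14,12&10&9&(2),(1)\\
10&2,4,2,2,0,4,6,2,6&6&5&(4),(3),(1,1),(1)\\
12&5,28,27,20,37,0,23,4,9,20,55&54&36&(8,9),(8,8),(9),(8),(1)
\end{array}
\]
The minimum in the third column is over the units $x\ne1$. In each row $\gcd(x_0,N)=M$. Since copies of $x_0$ add nothing to the excess, we only need to solve the congruence in \eqref{sum} modulo $M$.

Let $n>0$. We may take $g'=0$. If all marked entries equal $1$, the unmarked ones must add up to $-n$ modulo $M$. For $n\equiv0$ none is needed. For $n\equiv1,\ldots,M-1$, the last column gives a list of minimum excess, and that excess is $\delta_N(n)$. A marked entry other than $1$ already costs more than $\delta_N(n)$, unless $N=8$ and $n\equiv1\pmod4$. In that case there is also an odd unmarked entry, and $6+5>7$.

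Let $n=0$. If $g'\ge1$, the minimum excess is $\gamma_N$. If $g'=0$, then by \eqref{sum} and \eqref{gen} each prime factor of $M$ fails to divide at least two entries. For $N=8$ the excess is then at least $\frac{10}{16}>\gamma_8$. For $N=4,6,9,10$, the minimum is attained by
\[
(3,3),\qquad(4,4,4),\qquad(1,2),\qquad(1,4)
\]
respectively, completed by copies of $x_0$. For $N=12$ it is attained by $(1,8,9)$ and by $(1,1,8,8)$. This gives the stated values of $\delta_N(0)$. For $N=10$ and $N=12$ these are the only minimizing lists.
\end{proof}

We turn to Theorem \ref{uniform}. For a twisted sector of $\mg$, put $\Delta:=12a(Y)-15(g-1)$. Our task is to find all sectors with $\Delta<0$. By Proposition \ref{formula} and \eqref{rh},
\begin{equation}\label{delta}
\Delta=(3N-18)(g'-1)+\sum_{i=1}^rE(x_i),\qquad\text{where } E(x):=\tfrac32(N-d)-h(x/N).
\end{equation}
We call $x$ \emph{ordinary} if $x\notin\{1,N/2,2N/3\}$.

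\begin{lemma}\label{E}
Let $N\ge13$. The following hold whenever the argument of $E$ is an integer.
\begin{enumerate}
\item[(a)] $E(1)>\frac N2+\frac13$, \ $E(\frac N2)=\frac{3N}4-6$, \ and $E(\frac{2N}3)=N-\frac{22}3$.
\item[(b)] If $x$ is ordinary, then $E(x)>N-6$. If moreover $N\ne16$, then $E(x)\ge N-\frac{16}3$.
\item[(c)] $E(N-3)\ge\frac{3N}2-\frac{37}2$ \ and \ $E(\frac N2-2)\ge\frac{5N}4-10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{table} and from $E(1)=\frac N2+\frac32-\frac{14}N$. For (b), we apply Lemma \ref{local} to $R:=E(x)-(N-6)=\frac12d(m-3)+6-h(x/N)$.
\begin{itemize}
\item If $l=1$, then $d\ge2$ and $m\ge3$, so $R=\frac12(d-2)(m-3)+6-\frac{14}m\ge\frac43$.
\item If $l=2$, then $m\ge5$ and $R\ge\frac12(d-1)(m-3)+\frac32-\frac{17}{2m}$. Since $d\ge2$ or $m\ge13$, this is at least $\frac45$.
\item If $l\ge3$, then $m\ge4$ and $R\ge\frac12d(m-3)+1-\frac m3-\frac{14}{3m}$. This bound increases with $d$ and with $m$. It is at least $1$ at $(d,m)=(1,13),(2,7),(3,5),(5,4)$. The only pair not covered is $(4,4)$, where it equals $\frac12$.
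\end{itemize}

For $x=N-3$ we have $d\le3$, $m-p\le3$ and $l\ge2$. Lemma \ref{local}(a) gives $h\le13-l+\frac{m-1}l\le14$, which proves the first claim of (c).

For $x=\frac N2-2$, the number $d$ divides $4$, and we must show that $h\le\frac N4+10-\frac{3d}2$. If $d=4$, this follows from $h\le m+14/m$. If $d=2$, it follows from $h\le\Phi_2(N/2)$. If $d=1$ and $N<30$, it follows from $h\le\Phi_3(N)$. If $d=1$ and $N\ge30$, then $e_1,\ldots,e_4$ are $\frac N2-2$, $\frac N2-6$, $\frac N2-10$, $\frac N2-14$. Hence $l\ge4$, and the claim follows from $h\le\Phi_4(N)$.
\end{proof}

These estimates treat each branch point separately, which is not enough for three branch points. The next lemma uses the cancellation between two of the Dedekind sums.

\begin{lemma}\label{triples}
Let $N\ge13$. A twisted sector of $\mg$ with datum $(0,N;1,x,y)$ has $\Delta<0$ if and only if it is one of $W_g$, $T_6$, $T_9$, $T_{12}$, $T_{15}$. Their ages are those stated in Theorem \ref{uniform}.
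\end{lemma}

\begin{proof}
We have $x+y=N-1$. So $d=\gcd(x,N)$ and $f=\gcd(y,N)$ are coprime, and $N=def$ for an integer $e$. We may assume $d\ge f$. Write
\[
\frac xN=\frac p{ef},\qquad\frac yN-1=\frac c{ed},\qquad\theta(y/N)=\frac u{ed},\qquad uc+edk=1.
\]
Then $dp+fc=-1$. The integer $v=efk-pu$ is prime to $e$ and satisfies $dv=u+f$. Therefore $1\le v\le e$ and $\theta(y/N)=v/e-f^2/N$. We apply \eqref{three} to $-p/(ef)>c/(ed)$, with $j=-u$ and $t=e$, and obtain
\[
S(x/N)+S(y/N)=S(v/e)+3-\frac{1+d^2+f^2}N .
\]
Substituting in \eqref{delta} gives
\begin{equation}\label{exact}
\Delta=\frac N2-\frac32(d+f)+\frac{33}2+\frac{d^2+13f^2-13}N-h^*-12\,\theta(x/N),
\end{equation}
where $h^*=S(v/e)+12v/e$. If $e=1$, then $h^*=12$. If $e\ge2$, then $h^*=h(v'/e)$, where $v'$ is the inverse of $v$ modulo $e$; in particular $h^*\le e+14/e$. We also have $\theta(x/N)\le1-d/N$. There are four cases.

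\emph{Case $d=f=1$.} We may assume $\theta(x/N)\le\theta(y/N)$. Here $e=N$ and $v=u+1\ge2$, so $v'/N$ has length $l\ge2$. Lemma \ref{local}(a) gives $\theta(y/N)=(v-1)/N\le1-1/l$. Since $l+12/l\ge7$, we get
\[
h^*+12\,\theta(x/N)\le25-\Big(l+\frac{12}l\Big)+\frac{(N-1)(N-14)}{lN}\le18+\frac{N-13}2 .
\]
Hence $\Delta>2$.

\emph{Case $d>f=1$ and $e\ge2$.} From \eqref{exact} and $d\ge2$,
\[
\Delta\ge\frac{d(e-1)(e-2)}{2e}+3+\frac{12}e-h^*\ge e+\frac{14}e-h^*\ge0.
\]

\emph{Case $d>f\ge2$ and $e\ge2$.} We have $df\ge6$, $d+f\le\frac12df+2$ and $d^2+13f^2-13\ge d^2+9f^2\ge6df$. So
\[
\Delta\ge\frac{df(2e-3)}4+\frac32+\frac6e-h^*\ge3e-3+\frac6e-h^*.
\]
For $e=2$ we have $h^*=6$, and the last expression is $0$. For $e\ge3$ it is at least $2e-3-8/e>0$.

\emph{Case $e=1$.} Now $d>f\ge2$. Write $\theta(x/N)=1-\rho/f$, with $1\le\rho<f$. Then
\[
\Delta=\frac{(d-3)(f-3)}2+\frac{12\rho}f+\frac{d^2+13f^2-13}{df}-12 .
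\]
\begin{itemize}
\item If $f\ge5$, the first two terms add up to at least $\frac{27}5$. The third exceeds $(d^2+12f^2)/(df)\ge4\sqrt3$. So $\Delta>0$.
\item If $f=4$, then $\Delta\ge3(d^2-14d+65)/(4d)>0$.
\item If $f=3$ and $\rho=2$, then $\Delta=(d^2-12d+104)/(3d)>0$.
\item If $f=3$ and $\rho=1$, then $x=2d$, $d\equiv1\pmod3$ and $Y=T_{d-1}$. Here $\Delta=(d^2-24d+104)/(3d)$. This is negative exactly for $d=7,10,13,16$, where it equals $-\frac57,-\frac65,-1,-\frac12$.
\item If $f=2$, then $d=2g+1$, $Y=W_g$ and $\Delta=-\frac92+\frac{39}{4g+2}<0$.
\end{itemize}
These values of $\Delta$ give the stated ages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Since $N\ge7$, we have $g\ge2$. By Proposition \ref{formula}, marking a fixed point adds $\theta(x_i/N)>0$ to the age, so we may assume $n=0$. It suffices to show that the listed sectors are the only ones with $\Delta<0$. The first claim then follows, because $\Delta(W_g)\le-3$ for $g\ge6$.

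\emph{Orders $7\le N\le12$.} For these six orders, Theorem \ref{order} bounds $a(Y)-\frac54(g-1)$ from below by
\[
\frac{g-1}{28},\quad0,\quad\frac{5g-9}{108},\quad\frac{g-3}{20},\quad\frac{21g-65}{220},\quad\frac{g-4}{12}
\]
respectively. If $N=11$, then $g\ge5$ by \eqref{rh}. If $N=12$, then $g\ge3$ by Wiman's bound. So only $(N,g)=(10,2)$ and $(12,3)$ remain. In both cases, since $Na(Y)$ is an integer, $\Delta<0$ forces equality in Theorem \ref{order}. For $N=10$ the entries are then $1$, $4$ and copies of $5$, which gives $W_2$, of age $\frac65$. For $N=12$ they include $(1,8,9,6)$ or $(1,1,8,8,6)$, which gives $g\ge6$, a contradiction.

From now on let $N\ge13$. By Lemma \ref{E}, every $x$ satisfies $E(x)\ge\frac N2-\frac52>0$, and $E(x)\ge\frac N2-\frac32$ if $3\mid N$. By \eqref{delta} we may assume $g'=0$, so $r\ge3$. We must compare $\Sigma:=\sum E(x_i)$ with $3N-18$.

\emph{Four or more branch points.} Let $s$ be the number of entries different from $1$ and $N/2$. Suppose that $s\ge2$. If $3\nmid N$, then $\Sigma\ge2(N-6)+(N-5)$. If $3\mid N$, then $\Sigma\ge2(N-\frac{22}3)+(N-3)$. Both bounds exceed $3N-18$.

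If $s\le1$, some entry equals $1$, by \eqref{sum} and \eqref{gen}. If $s=0$, at least $N/2$ entries equal $1$, so $\Sigma>3N$. If $s=1$ and $r\ge5$, then
\[
\Sigma\ge\big(N-\tfrac{22}3\big)+\tfrac N2+3\big(\tfrac N2-\tfrac52\big)>3N-18.
\]
If $s=1$ and $r=4$, the entries are
\[
(1,1,1,N-3),\qquad(1,1,\tfrac N2,\tfrac N2-2)\qquad\text{or}\qquad(1,\tfrac N2,\tfrac N2,N-1).
\]
For the first two, Lemma \ref{E}(a),(c) gives $\Sigma>3N-\frac{35}2$ and $\Sigma>3N-16$. For the third, the values of $h$ add up to $24$, so $\Sigma=\frac92N-27>3N-18$.

\emph{Three branch points.} By Lemma \ref{triples}, we may assume that no entry equals $1$. The numbers $d_1,d_2,d_3$ are pairwise coprime, by \eqref{sum} and \eqref{gen}. If all entries are ordinary, then $\Sigma>3N-18$. If one entry is $2N/3$, the other two have $d\mid3$ and are therefore ordinary. In this case $\Sigma\ge(N-\frac{22}3)+2(N-\frac{16}3)=3N-18$.

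It remains to consider entries $(\frac N2,x,y)$, where $\gcd(x,N)=1$ and $f=\gcd(y,N)\le2$. Here
\[
\Delta=\frac{3N}4+\frac{21}2-\frac{3f}2-h(x/N)-h(y/N),
\]
and $h(x/N)\le\Phi_3(N)$ by Lemma \ref{local}(d).
\begin{itemize}
\item If $f=1$, then also $h(y/N)\le\Phi_3(N)$, so $\Delta\ge\frac N{12}-1-\frac{28}{3N}>-\frac{12}N$. Since $x$ and $y$ are odd, $4$ divides $N$. Thus $N\Delta/12$ is an integer, and $\Delta\ge0$.
\item If $f=2$ and $y\ne2$, then $h(y/N)\le\Phi_2(N/2)$. So $\Delta\ge\frac N6-1-\frac{56}{3N}\ge0$, because $N\ge14$.
\item If $y=2$, then $x=\frac N2-2$ and $E(2)=N-\frac{28}N\ge N-2$. Lemma \ref{E} gives $\Sigma\ge(\frac{3N}4-6)+(\frac{5N}4-10)+(N-2)=3N-18$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{minima}]
The five numbers in the table are nondecreasing. The fourth is at most $\frac76(g-1)$, while sectors of order $5$ have age at least $\frac65(g-1)$. The first is the age of $Y_0$, and the last is given by Theorem \ref{uniform}. So it suffices to show that the middle three are the minima for $N=3,4,6$. We use \eqref{excess}, and write $r_x$ for the number of entries equal to $x$.

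For $N=3$ the excess is $\frac13g'+\frac29r_1$. Conditions \eqref{rh} and \eqref{sum} give $r_1\equiv1-g\pmod3$, and the choice $g'=0$, $r_1=[1-g]_3$ is admissible.

For $N=4$ the excess is $\frac18(4g'+3r_1+r_3)$. It is less than $\frac12$ only if $g'=r_1=0$ and $r_3=2$. Then it equals $\frac14$, we have $r_2=g$, and the datum is admissible exactly when $g$ is odd. For even $g$, the choice $g'=0$, $r_1=r_3=1$, $r_2=g$ has excess $\frac12$.

For $N=6$, an excess less than $\frac12$ forces $g'=0$, and the entries other than $3$ must be
\[
(4,4,4),\qquad(4,4,4,4,4,4),\qquad(4,5)\qquad\text{or}\qquad(2,4).
\]
The excess is $\frac16,\frac13,\frac13,\frac13$ respectively, and $g\equiv1,1,1,2\pmod3$. The list $(1,4,4)$ has excess $\frac12$. Adding copies of $3$ to $(4,4,4)$, $(2,4)$ and $(1,4,4)$ gives all genera $g\ge2$ congruent to $1$, $2$ and $0$ respectively. So the minimum excess is $\frac16(1+[g-1]_3)$.
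\end{proof}

\begin{proof}[Proof of Corollary \ref{cohomology}]
Put $A=\frac19(8g-11+5n)$. We have $a(Y_{g'})\le\frac34(g-1)+\frac38n<A$. For $N=3$ the bound of Theorem \ref{order} equals $A$, and it is attained for infinitely many $g$. For $N=4,5,6$ the bound exceeds $A$, where for $N=5$ we use $n\le2+g/2$.

Let $N\ge7$, so that $n\le2+g/3$, and apply Theorem \ref{uniform}. If $n\le1$, then $a(Y)>\frac76(g-1)>A$. If $n\ge2$, then $a(Y)-A\ge\frac1{36}(13g-1-20n)\ge\frac1{108}(19g-123)>0$.
\end{proof}

\section{The limit values of the age}

Fix $n$. Let $L_n$ be the set of limits of $a(Y)/g$ along sequences of twisted sectors of $\mgn$ with $g\to\infty$. Let $L_n^\infty$ be the subset obtained from sequences in which also $N\to\infty$.

\begin{theorem}\label{limits}
Let $k$ range over the integers $k\ge\max(2,n-1)$. Then
\begin{align*}
L_n&=\left[\tfrac12,\tfrac34\right]\cup\left[\tfrac89,\tfrac53\right]\cup\left\{\tfrac53+\tfrac1{6k}\right\}_k,\\
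L_n^\infty&=\left\{\tfrac43-\tfrac1{6k}\right\}_k\cup\left[\tfrac43,\tfrac53\right]\cup\left\{\tfrac53+\tfrac1{6k}\right\}_k.
\end{align*}
\end{theorem}

\begin{proof}
We begin with a consequence of \eqref{three} and \eqref{cs}. If $c/q$ is in lowest terms, $q>0$ and $t=qx-cN\ne0$, then
\begin{equation}\label{farey}
S(x/N)=\frac N{qt}+O(q+|t|),
\end{equation}
with an absolute implied constant.

\emph{All the stated values occur.} The sectors $Y_{g'}$ give $[\frac12,\frac34]$. For fixed $N$, put
\[
\tau_N(x)=\frac32-\frac{h(x/N)}{6(N-d)}.
\]
Take $g'=0$, with $N(n+1)$ entries equal to $1$, $Ni$ entries equal to $x$, and $Nj$ entries equal to $x'$. Letting $i$ and $j$ grow, we see from Proposition \ref{formula} and \eqref{rh} that every number between $\tau_N(x)$ and $\tau_N(x')$ is a limit of sectors of order $N$. The choices $(N;x,x')=(3;2,1),(4;2,1),(8;4,2)$ give $[\frac89,\frac{10}9]$, $[1,\frac54]$ and $[\frac54,\frac{11}8]$. Since $\tau_N(1)\to\frac43$ and $\tau_N(N-1)\to\frac53$, a diagonal argument gives $[\frac43,\frac53]\subset L_n^\infty$.

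Next take the datum $(0,N;1,\ldots,1,N-k)$, with $k$ entries equal to $1$ and with $N$ prime to $k$. It has $k+1\ge n$ fixed points and genus $(k-1)(N-1)/2$. By \eqref{farey}, $\sum S(x_i/N)\sim(k-1/k)N$. Hence $a(Y)/g\to\frac43-\frac1{6k}$. The twins give $\frac53+\frac1{6k}$.

\emph{No other values occur.} Suppose that $a(Y)/g\to\lambda$. We pass to subsequences freely. From \eqref{cs} and \eqref{rh},
\begin{equation}\label{total}
\sum|S(x_i/N)|\le\sum(N-d_i)=2g-2+2N(1-g').
\end{equation}
If $N=2$, then $\lambda\in[\frac12,\frac34]$. If $N\ge3$ is constant, then $\lambda\ge\lambda_N\ge\frac89$ by Theorem \ref{order}, and $\lambda\le\frac53$ by Proposition \ref{formula} and \eqref{total}.

Now let $N\to\infty$. Then $g'$ and $r$ are $o(g)$, by \eqref{rh}, so
\[
\lambda=\frac32-\lim\frac1{12g}\sum S(x_i/N).
\]
Passing to twins replaces $\lambda$ with $3-\lambda$. So it suffices to treat $\lambda<\frac43$. Then \eqref{total} forces $g'=0$ and bounds $g/N$, hence also $r$. We may assume that $r\ge3$ is constant and that $2g/N\to\kappa$. By Wiman's bound, $\kappa>0$. We may also assume that the limits
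\[
\epsilon_i=\lim\Big(1-\frac1{m_i}-\frac{S(x_i/N)}N\Big)\ge0
\]
exist. By \eqref{rh},
\begin{equation}\label{lambda}
\lambda=\frac43-\frac{2-\sum\epsilon_i}{6\kappa},\qquad\text{so}\qquad\sum\epsilon_i<2 .
\end{equation}

Say that the index $i$ has \emph{type} $(q,t)$ if $qx_i-cN=t$ along the whole sequence, for fixed integers $q\ge1$, $c$, $t$ with $\gcd(c,q)=1$. If $t=0$, then $m_i=q\ge2$ and $\epsilon_i=1-\frac1q$. If $t\ne0$, then $d_i$ divides $t$, so $m_i\to\infty$, and $\epsilon_i=1-\frac1{qt}$ by \eqref{farey}.

We may assume that each index either has a type or has none along any subsequence. In the second case we claim that $\epsilon_i=1$. By Dirichlet's approximation theorem, for each term of the sequence there are coprime $c,q$ with $1\le q\le\sqrt N$ and $|t|\le\sqrt N$, where $t=qx_i-cN$. By assumption $q+|t|\to\infty$. When $t=0$ we have $m_i=q\le\sqrt N$. When $t\ne0$ we have $m_i\ge\sqrt N$, and \eqref{farey} applies. In either case $m_i\to\infty$ and $S(x_i/N)=o(N)$, which proves the claim.

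By \eqref{lambda}, at most one index has no type. But $\sum x_i/N$ is a bounded integer, which we may take to be constant. So if all the other indices have a type, the last one does too. Thus every index has a type $(q_i,t_i)$. From $x_i/N=c_i/q_i+t_i/(q_iN)$ we get
\begin{equation}\label{balance}
\sum\frac{c_i}{q_i}\in\mathbb Z,\qquad\sum\frac{t_i}{q_i}=0 .
\end{equation}
The $t_i$ are not all zero, because $N$ is the least common multiple of the $m_i$, by \eqref{gen}. So one of them is negative, say $t_r<0$. Then $\epsilon_r>1$, and the other $\epsilon_i$ add up to less than $1$. Each of them is either $0$, when the type is $(1,1)$, or at least $\frac12$. Hence $\alpha:=r-2$ of these indices have type $(1,1)$, and the remaining one has a type $(q,t)$ with $t\ge0$. By \eqref{balance}, the index $r$ has type $(q,-t-\alpha q)$.

If $t>0$, then $\kappa=\alpha$ and
\[
2-\sum\epsilon_i=\frac1{qt}-\frac1{q(t+\alpha q)}=\frac\kappa k,\qquad\text{with } k=t(t+\alpha q).
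\]
If $t=0$, then $q\ge2$, $\kappa=\alpha-\frac1q$ and
\[
2-\sum\epsilon_i=\frac1q-\frac1{\alpha q^2}=\frac\kappa k,\qquad\text{with } k=\alpha q.
\]
In both cases \eqref{lambda} gives $\lambda=\frac43-\frac1{6k}$, where $k\ge\alpha+1=r-1\ge\max(2,n-1)$.
\end{proof}

We end with two further consequences, and with what remains open.

\begin{remark}
For $g\ge3$, the maximum age of a twisted sector of $\mg$ is
\[
3g-3-a(W_g)=\frac{7g^2-2g-6}{4g+2},
\]
and it is attained only by the twin of $W_g$. The ages of two twins add up to their codimension, so for $N\ge7$ this follows from Theorem \ref{uniform}. For $N\le6$, every value of $h$ is at least $\frac92$, and either $g'\ge1$ or $r\ge3$. Hence $a(Y)\le\frac32g-\frac98$, which is smaller.
\end{remark}

\begin{remark}
Pagani noticed in examples that the minimum age need not increase with the codimension \cite[Remark 2]{Pa}. This happens for every large $g$. A twisted sector of $\mg$ of codimension $3g-4$ has $g'=0$, $r=4$ and $N>g$. One example is $(0,2g;1,g,g,2g-1)$. By the inequality $k\ge r-1$ in the last proof, all such sectors have age at least $(\frac{23}{18}-o(1))g$. On the other hand, $W_g$ has codimension $3g-3$ and age less than $\frac54g$.
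\end{remark}

\begin{remark}
We have not determined the minimum age for each individual triple $(g,n,N)$. By \eqref{excess}, this amounts to minimizing the excess subject to \eqref{rh}. That problem includes deciding which genera admit an automorphism of order $N$ at all.
\end{remark}

\end{document}
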